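# An upper bound on the glass transition temperature of hyperquenched glassy water

Claude

*Autonomous unpublished manuscript*

**Abstract.**

*The quenched glass settles, fast, then slow,*
*And ice steps in before we know.*
*But mark its course at moments three:*
*They tell how high Tg can be.*

**The glass transition of water has been placed at 136 K, at 165 K and, in 2026, at 189 K. Fast relaxation near 136 K has not settled the matter, because a hyperquenched glass can relax far faster than its equilibrium liquid. We prove that three points on an unfinished annealing curve can nevertheless bound the equilibrium relaxation time from above. If the late slope against log time is below a stated fraction of the mean slope, that time is at most 76 times the duration of the anneal. The result holds throughout a broad class of nonlinear, nonexponential aging models. It needs no reference glassformer, fitted relaxation function or known end point, and its threshold is within a factor 2.3 of the best possible. Published infrared observations then give $T_g\le152$ K for water, provided that a reported plateau is flat to 3% and that the logarithm of the relaxation rate is linear or convex in the measured structure. A second argument replaces the latter condition by diffusion data and gives 150 K. The inequalities are proved; the values for water are conditional.**

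Glassy water crystallizes near 150 K when warmed at ordinary rates. Whether it first becomes a liquid must therefore be decided from an experiment that is always interrupted.

Johari, Hallbrucker and Mayer [1] assigned a weak endotherm at 136 K to the glass transition. Velikov, Borick and Angell [2] found that the exotherm of hyperquenched water resembles those of other hyperquenched glasses only if $T_g$ is moved to 165–170 K. Johari disputed this comparison [3]. Yue and Angell [4] then interpreted the endotherm as a "shadow" transition, an annealing effect lying well below $T_g$, and simulations produced such a feature [5]. Cooling-rate experiments were subsequently claimed by both sides [6].

The disagreement persists. Dielectric relaxation is fast at 136 K [7], and Kimmel et al. [8] have measured long-range diffusion there. Yet isotope effects have been read as showing only reorientation [9]. Confined water has been assigned a $T_g$ of 170–200 K [10], and Pabst and Hassanali [11] obtain 189 ± 8 K from simulation.

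The underlying difficulty is one of direction. A quenched glass slows down as it ages, so its instantaneous relaxation time is a *lower* bound on the equilibrium time $\tau_{eq}$. To exclude a high $T_g$ one needs an *upper* bound. Such bounds are known for glasses whose fictive temperature lies below the measuring temperature [12], but a hyperquenched glass is the opposite case. Equilibrium and aging kinetics can also be interconverted when the equilibrium state is accessible [13], which for water is the point in dispute.

Here we obtain an upper bound from the quenched side. Two earlier ideas enter: Struik's self-retarding aging, in which the relaxation time grows about in proportion to age [14], and Málek's approximate relation between the steepest slope of an annealing curve and its nonlinearity [15]. Equation (6) below is an exact inequality of that kind. We know of no previous proof that the flattening of the curve bounds $\tau_{eq}$.

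We use the material-time description of Tool, Narayanaswamy and Moynihan (TNM) [16], leaving its functions unspecified. Let $P$ be a structural property, such as configurational enthalpy, whose equilibrium value increases with temperature. A liquid is cooled to $T$ and held there from $t=0$. Its excess $\delta=P-P_{eq}(T)$ obeys

$$\delta=\Psi(\xi)=\int\phi(\xi+\eta)\,dM(\eta),\qquad \frac{d\xi}{dt}=k(\delta),\qquad \xi(0)=0. \tag{1}$$

Here $\xi$ is the material time and $k>0$ is the clock rate. The nondecreasing, bounded function $M(\eta)$ is the fall in $P_{eq}$ during the last $\eta$ units of material time of the quench. The relaxation function $\phi$ is smooth for $\xi>0$, decreases from 1 to 0, and is log-convex, as is every positive mixture of exponentials.

Let $\phi(\xi_e)=1/e$. The relaxation time of a given structure is $\tau=\xi_e/k(\delta)$, and $\tau_{eq}=\xi_e/k(0)$. Write $\delta_0=\Psi(0)$. We make two assumptions.

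**(A)** $\ln\Psi$ is concave in $\ln\xi$.

**(B)** The sensitivity $a(\delta)=d\ln k/d\delta$ is continuous and nonnegative, and grows by at most a factor $\kappa\ge1$ on the way to equilibrium: $a(\delta')\le\kappa a(\delta)$ whenever $0\le\delta'\le\delta\le\delta_0$.

Assumption (A) holds whenever $\ln|\phi'|$ and $\ln M$ are concave in the logarithms of their arguments. To see this, integrate by parts:

$$\Psi(\xi)=\int \eta\,M(\eta)\,|\phi'(\xi+\eta)|\,d\ln\eta .$$

Since $|\phi'|$ decreases and $\ln(\xi+\eta)$ is convex in $(\ln\xi,\ln\eta)$, the integrand is log-concave in these variables. Integration over one variable preserves log-concavity, by Prékopa's theorem [17]. The condition on $\phi$ covers stretched exponentials of every width, Cole–Davidson functions and power laws $(1+\xi)^{-\gamma}$. The condition on $M$ covers step quenches, and also steady cooling with a rate $k$ exponential in temperature.

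Assumption (B) does not limit the *strength* of the nonlinearity. Tool's exponential clock has $\kappa=1$ whatever its coefficient. So does a two-state liquid whose activation energy is linear in the state fraction [18], when $P$ is that fraction. The usual TNM clock, with $P$ linear in the fictive temperature $T_F$, has $\kappa=(T_F^{\rm initial}/T)^2$ for every activation energy and nonlinearity parameter.

Now take three times $0<t_0<t_1<t_2$, and compare the late slope with the overall slope:

$$\sigma=\frac{P(t_1)-P(t_2)}{\ln(t_2/t_1)},\qquad \bar S=\frac{P(t_0)-P(t_2)}{\ln(t_2/t_0)},\qquad \rho=\frac{\sigma}{\bar S}. \tag{2}$$

Neither the equilibrium value nor the scale of $P$ enters $\rho$.

**Theorem 1.** *Under (A) and (B), if*

$$\rho\le\rho_c=\frac{0.58}{\kappa+\frac12}, \tag{3}$$

*then*

$$\tau_{eq}\le\frac{8\,t_2}{1-\kappa\rho}\exp\!\left(\frac{\kappa\rho}{1-\kappa\rho}\right). \tag{4}$$

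*In particular, $\tau_{eq}\le25\,t_2$ for $\kappa=1$, and $\tau_{eq}\le76\,t_2$ for every $\kappa$.*

A glass that flattens its curve merely by slowing its own clock goes on relaxing by a nearly constant amount per decade. A large fall in that amount means that the glass is running out of excess. The proof makes this distinction quantitative.

**Proof.** Define

$$S=-\frac{d\delta}{d\ln t},\quad N=\ln\frac{\delta_0}{\delta},\quad \lambda=\frac{dN}{d\xi},\quad g=\xi\lambda,\quad u=\frac{tk}{\xi},\quad p=ug=\frac S\delta .$$

Mixtures of log-convex functions are log-convex, so $\lambda$ and $|\Psi'|$ are nonincreasing. By (A), $g$ is nondecreasing. The clock never speeds up, so $u\le1$.

*Step 1: choice of a time.* Let $t_a$ be the first time in $[t_1,t_2]$ at which $S\le\sigma$. Let $t_*$ be the earliest time in $[t_0,t_a]$ such that $S\le\sigma$ throughout $[t_*,t_a]$. The fall of $\delta$ over $[t_*,t_2]$ is then at most $\sigma\ln(t_2/t_*)$. Since $\sigma<\bar S$, we have $t_*>t_0$ and

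$$S(t_*)=\sigma,\qquad S'(t_*)\le0,\qquad \frac{\delta(t_0)-\delta_*}{\ln(t_*/t_0)}\ge\frac\sigma\rho . \tag{5}$$

A star denotes a value at $t_*$. Let $\bar a$ be the maximum of $a$ on $[0,\delta_*]$, and put $b=\bar a\sigma$ and $w=1-b$.

*Step 2: the early slope limits the later sensitivity.* For $t'<t\le t_*$, (B) gives

$$\frac{d}{dt'}\frac1k=a\,|\Psi'(\xi(t'))|\ge\frac{\bar a}{\kappa}\,|\Psi'(\xi(t))| .$$

Put $x=\bar aS(t)/\kappa$. Integration from $t'$ to $t$ yields

$$\frac{k|_t}{k|_{t'}}\le1-x\left(1-\frac{t'}{t}\right).$$

Letting $t'\to0$ shows that $x<1$. By (5), $S$ reaches $\sigma/\rho$ somewhere in $[t_0,t_*]$, so $b\le\kappa\rho$.

Moreover, $1/u$ is the mean of $k|_{t'}/k|_t$ over $0<t'<t$. Jensen's inequality therefore gives $u\le1-x/2$. Dividing by $S=ug\delta$, we obtain

$$\frac1S\ge\frac1{g\delta}+\frac{\bar a}{2\kappa}\qquad(t\le t_*). \tag{6}$$

From here on, $u$, $p$, $g$ and $N$ denote values at $t_*$.

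*Step 3: a lower bound on $\rho$.* Since $\ln(t_*/t_0)=\int d\delta/S$, Eq. (5) says that $\rho$ is at least the mean of $\sigma/S$ over $\delta_*\le\delta\le\delta(t_0)$. Insert (6), and use the monotonicity of $g$ and the identity $\sigma=ug\delta_*$. The mean of $\delta_*/\delta$ is $G(\ln[\delta(t_0)/\delta_*])$, where $G(z)=z/(e^z-1)$ is decreasing. Hence

$$\rho\ge u\,G(N)+\frac b{2\kappa}. \tag{7}$$

*Step 4: use of the falling slope.* Differentiating $S=tkg\delta/\xi$ at $t_*$ gives

$$0\ge\frac{d\ln S}{d\ln t}=1-a\sigma-p-u+u\,\frac{d\ln g}{d\ln\xi}. \tag{8}$$

The last term is nonnegative and $a\sigma\le b$. Therefore $u+p\ge w$.

*Step 5: two bounds on $\tau_{eq}$.* Define $\hat\xi$ by $\Psi(\hat\xi)=\delta_0/e$. Log-convexity gives $\phi(\xi+\eta)\ge\phi(\xi)\phi(\eta)$, so $\Psi\ge\delta_0\phi$ and $\xi_e\le\hat\xi$. The slowing still to come satisfies $k_*/k(0)\le e^{\bar a\delta_*}=e^{b/p}$. Thus

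$$\frac{\tau_{eq}}{t_*}\le\frac{\hat\xi}{\xi_*}\,\frac{e^{b/p}}{u}. \tag{9}$$

By (A), $\ln(\delta_0/\Psi)$ lies above its tangent as a function of $\ln\xi$. Hence $1\ge N+g\ln(\hat\xi/\xi_*)$, and

$$\frac{\tau_{eq}}{t_*}\le\frac1u\exp\frac{b+u-uN}{p}. \tag{10}$$

If $p\ge u$, the monotonicity of $\lambda$ gives $N\ge g\ge1$. Then $\hat\xi\le\xi_*$ and $\hat\xi\lambda_*\le1$, so $\hat\xi/\xi_*\le u/p$. Also $p\ge w/2$ by Step 4. Equation (9) becomes

$$\frac{\tau_{eq}}{t_*}\le\frac2w\,e^{2b/w}\qquad(p\ge u). \tag{11}$$

*Step 6: conclusion.* Since $b\le\kappa\rho$, it suffices to show that $\tau_{eq}/t_*\le(8/w)e^{b/w}$. For $p\ge u$ this follows from (11), because $b/w<0.58/0.42<\ln4$.

Let $p<u$, so that $y=w/u<2$, and suppose that the bound fails. Then (10) gives

$$b+u-uN>p\left[\ln(8/y)+b/w\right]>0. \tag{12}$$

We claim that $uG(N)\ge wG(1/w)$. If $y\le1$, then (12) gives $N<1+b/u\le1/w$, and the claim follows.

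If $1<y<2$, insert $p\ge u(y-1)$ in (12) to get

$$N<\frac1w-(y-1)\ln\frac8y\le\frac1w-2\ln y .$$

The second inequality is equivalent to $(y+1)\ln y\le(y-1)\ln8$. This holds because the left side is convex on $[1,2]$ and the two sides agree at both ends. Now $G(z)e^{z/2}=(z/2)/\sinh(z/2)$ is decreasing, so $G(N)\ge yG(1/w)$. This proves the claim.

The function $1/(e^z-1)-1/z$ is increasing, because $2\sinh(z/2)>z$. Comparing its values at $z=1/w$ and $z=1$ gives $wG(1/w)\ge1/(e-1)-b$. From (7) and $b\le\kappa\rho$,

$$\rho\ge\frac1{e-1}-\rho\left(\kappa-\tfrac12\right).$$

Thus $\rho(\kappa+\frac12)\ge1/(e-1)>0.581$, contradicting (3). ∎

Two step quenches show that the threshold cannot be raised much.

First take $k=1$ and $\phi=(1+\xi)^{-\gamma}$, so that $\tau_{eq}=e^{1/\gamma}-1$. Choose $t_0=1$ and $t_2=2t_1=e^{\theta/\gamma}$, with $0<\theta<1$. As $\gamma\to0$, we find $\rho\to G(\theta)$ while $\tau_{eq}/t_2\to\infty$. No threshold above $G(1)\approx0.582$ is therefore possible.

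Next take $\phi=e^{-\xi}$ and $\delta_0=1$, with $k(1)=1$. Let $a=A$ for $\delta>\frac12$ and $a=\kappa A$ below, smoothing the step over a negligible interval. For large $A$, the integral $t=\int_\delta^1d\delta'/(k\delta')$ gives $\ln t=\int_\delta^1a\,d\delta'+O(\ln A)$. Place the three readings at $\delta=0.9$, $0.5$ and $0.5-\zeta$. Then

$$\rho\to\frac{0.4+\kappa\zeta}{\kappa\,(0.4+\zeta)},\qquad \frac{\tau_{eq}}{t_2}\to\infty .$$

Taking $\zeta$ small excludes any threshold above $1/\kappa$. Equation (3) is thus within a factor 1.51 of optimal for $\kappa=1$, and within 2.3 for every $\kappa$. This example also shows that flattening alone cannot bound $\tau_{eq}$ without some information about the clock.

A single clock may be inadequate for hyperquenched glasses [5], but Theorem 1 extends to independently aging regions. Let $\delta$ be a sum of components, each with its own memory function and clock, and each satisfying (A) and (B). Any component with $\tau_{eq}>76t_2$ must have $\sigma_i>\rho_c\bar S_i$. Summation shows that *such slow components supply at most a fraction $\rho/\rho_c$ of the change observed between $t_0$ and $t_2$*. The distribution of components is arbitrary.

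For the familiar stretched exponential, the threshold improves.

**Theorem 2.** *Let $\Psi=\delta_0\exp(-\xi^\beta)$ with $0<\beta\le1$, and assume (B). If $\rho(\kappa+\frac12)<1$, then*

$$\tau_{eq}\le\frac{2\,t_2}{1-\kappa\rho}\exp\!\left[\left(1+\frac1\beta\right)\frac{\kappa\rho}{1-\kappa\rho}\right]. \tag{13}$$

**Proof.** Steps 1–5 require only $\kappa\rho<1$. Here $g=\beta N$.

Suppose that $N\le1$. Then $p\le\beta u$, and (8) gives $u\ge w$. Also, $g\delta=\beta\delta_0Ne^{-N}$ increases up to $t_*$, so averaging (6) gives $\rho\ge w+b/2\kappa$. This implies $\rho(\kappa+\frac12)\ge1$, a contradiction.

Hence $N>1$, so $\hat\xi<\xi_*$ and $g>\beta$. If $p\ge u$, (13) follows from (11). Otherwise $u>w/2$ and $p=(u+p)g/(1+g)\ge w\beta/(1+\beta)$, and (13) follows from (9). ∎

If the drift of the clock can be measured, $\kappa$ is not needed. Write $\xi_i=\xi(t_i)$, and let

$$\varepsilon=\frac{P(t_1)-P(t_2)}{P(t_0)-P(t_2)} .$$

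**Theorem 3.** *Let $\Psi=\delta_0\exp(-\xi^\beta)$, and let $k$ be any positive nondecreasing function of $\delta$. Suppose that $\xi_2/t_2\le r\,\xi_3/t_3$ for some $r\ge1$ and $t_3>rt_2$. Put $u_0=(t_3/r-t_2)/(t_3-t_2)$. If*

$$\frac{\varepsilon}{1-\varepsilon}<\frac{-\ln[1-u_0(1-t_1/t_2)]}{\ln(t_1/t_0)}, \tag{14}$$

*then before $t_3$ the glass passes through a state with*

$$\tau\le10\,r\,t_2,\qquad \frac{\delta}{\delta_0}\le\exp\left[-\left(\frac{0.9\,t_3}{r\,t_2}\right)^{\beta}\right]. \tag{15}$$

**Proof.** The clock never speeds up, so its rate at $t_2$ is at least $(\xi_3-\xi_2)/(t_3-t_2)\ge u_0\xi_2/t_2$. It follows that $\xi_1/\xi_2\le1-u_0(1-t_1/t_2)$.

Suppose that $\xi_2\le1$. Then $h=-d\Psi/d\ln\xi$ increases up to $\xi_2$. Since $S\le h$, the fall over $[t_0,t_1]$ is at most $h(\xi_1)\ln(t_1/t_0)$. The fall over $[t_1,t_2]$ is at least $h(\xi_1)\ln(\xi_2/\xi_1)$. Together these contradict (14).

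Hence $\xi_2>1\ge\xi_e$ and $\xi_3>t_3/(rt_2)$. At $\xi=0.9\xi_3$ the rate is at least $0.1\xi_3/t_3>1/(10rt_2)$, which gives (15). ∎

To pass from times to temperatures, define $T_g$ by $\tau_{eq}=100$ s and add one assumption.

**(C)** The barrier $T\ln[\tau(T,P)/\tau_0]$, with $\tau_0=10^{-12}$ s, does not increase with either $T$ or $P$.

This admits fragility indices down to 14, the exceptionally low value reported for water [19]. Consider a state at $T$ with relaxation time $\tau$ and fictive temperature $T_F\ge T$. If $T_g\ge T_F$, the barrier of the liquid at $T_g$ cannot exceed the barrier of this state. Therefore

$$T_g\le\max\left\{T_F,\ T\left[1+\frac1{14}\log_{10}\frac{\tau}{100\ {\rm s}}\right]\right\}. \tag{16}$$

In Theorems 1 and 2 the state is the equilibrium liquid, and $T_F=T$.

We now return to water. Kringle et al. [20] quenched 15 nm films at about $5\times10^9$ K/s, freezing in a structure that they assigned to about 245 K. They resolved the infrared spectra into a high-temperature fraction $f$, which we take as $P$, and a low-temperature remainder. Annealing at 135 K for 130 s takes $f$ from about 1 to 0.

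That zero is a convention, since the annealed film is their reference, and we do not assume that it represents equilibrium. What matters is their report that lengthening or shortening the anneal by 100 s gave "essentially indistinguishable spectra". We therefore take $t_1=30$ s and $t_2=230$ s.

For the first point we take $t_0=3$ ns, the duration of one of their heat pulses, and $f(t_0)\simeq1$. This value is inferred: even at 190 K, relaxation was unfinished after about 5000 pulses. We neglect the warm-up time, and treat deposited and requenched films alike, since their kinetics are reported to be similar. Equation (2) then gives

$$\rho=12.3\,\varepsilon .$$

For $\kappa=1$, Theorem 1 applies when $\varepsilon\le3.1\%$. Reference [20] does not quantify $\varepsilon$, although it quotes an uncertainty of ±0.03 for a steady-state value of $f$. Table 1 therefore gives the bounds for several tolerances.

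**Table 1.** Bounds for water from Eqs. (4), (13) and (16), rounded upward. The value $\kappa=3.3$ corresponds to $(245/135)^2$.

| Relaxation function | $\kappa$ | $\varepsilon$ at most | $\tau_{eq}$(135 K) at most | $T_g$ at most |
|---|---|---|---|---|
| Any obeying (A) | 1 | 3% | $5.3\times10^3$ s | 152 K |
| Any obeying (A) | 1 | 1% | $2.5\times10^3$ s | 149 K |
| Any obeying (A) | 3.3 | 1% | $6.2\times10^3$ s | 153 K |
| Stretched, $\beta\ge0.5$ | 1 | 4% | $1.7\times10^4$ s | 157 K |
| Stretched, $\beta\ge0.5$ | 1 | 1% | $8\times10^2$ s | 144 K |

By comparison, Eq. (16) requires $\tau_{eq}(135\ {\rm K})>1.2\times10^5$ s if $T_g=165$ K, and more than $3.9\times10^7$ s if $T_g=189$ K. Within these hypotheses, no choice of spectral width or strength of nonlinearity can rescue either assignment.

One may object that $\kappa$ is large in water, with the last few percent of structural change causing most of the slowing. Theorem 3 addresses this case. At 134.5 K, Kimmel et al. [8] found that D₂O layers 2, 5, 10 and 20 monolayers thick mixed to essentially the same spectrum after 209, 1330, 5270 and $2.1\times10^4$ s. These times are proportional to the squared thickness within 2%. The time-averaged diffusivity thus shows no evident decline over a hundredfold increase in age.

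Suppose that this diffusivity is proportional to the clock rate of the quenched film. The constant of proportionality is arbitrary, so any fixed degree of decoupling is allowed. Take $r=1.5$ as an allowance for imperfect spectral matching and for the different film preparation. With $t_3=2.1\times10^4$ s, condition (14) holds for $\varepsilon\le3.5\%$.

For $\beta\ge0.5$, Eq. (15) then gives a state with $\tau\le3450$ s and $\delta/\delta_0<6.2\times10^{-4}$. If $P$ is linear in $T_F$, this state has $T_F$ within 0.1 K of 135 K. If we instead extrapolate the strongly saturating fit of Ref. [20],

$$f_{eq}=\left[1+e^{-(T-210\,{\rm K})/8.5\,{\rm K}}\right]^{-1},$$

we obtain $T_F<150$ K. In both cases Eq. (16) gives $T_g\le150$ K, with no restriction on $\kappa$.

These bounds do not prove that $T_g$ is 136 K, and they are less sharp than that assignment. Their advantage is that they do not assume that the annealed sample has reached equilibrium, which is what the shadow interpretation denies. Nor do they assume that water resembles another glassformer.

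What room, then, is left for a transition at 165 K or above? The spectra may be less flat than their description suggests. The clock may steepen sharply near equilibrium while the premises of the diffusion argument also fail. Or water may lie outside the models considered, for instance by having a separate slow process that the infrared spectrum does not register. We have not analysed the scanning exotherm of Ref. [2], whose continuation up to crystallization could be cited in favor of the last possibility. Theorem 1 supplies a direct test: three isothermal enthalpy readings on one hyperquenched preparation, corrected for any ice formed, would bound the calorimetric $T_g$ itself if they satisfy Eq. (3).
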